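\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}

\title[Heat kernel lower bounds for parabolic ends]{Sharp on-diagonal heat kernel lower bounds on manifolds with a parabolic end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal on-diagonal lower bound of the heat kernel, including the logarithmic factor, on manifolds having an end of polynomial volume growth that is locally Harnack and at most polynomially collapsed along one path to infinity. We also characterize the ends of polynomial growth that force a polynomial lower bound, and we answer questions of Boulanger and of Grigor'yan and S\"urig about ends of infinite volume.
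\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p_t(x,y)$ denote the heat kernel of a complete connected Riemannian manifold $M$, and let $\Omega$ be an \emph{end} of $M$: a connected open proper subset with compact boundary and non-compact closure. This paper is about the properties of $\Omega$ which guarantee, whatever the rest of $M$ looks like, that
\begin{equation}\label{poly}
p_t(x,x)\geq c_x t^{-\alpha}\qquad\text{for some $\alpha>0$ and all large $t$}.
\end{equation}
Write $|x|=d(x,\partial\Omega)$, let $V(x,r)$ be the volume of the ball $B(x,r)$, and let $V_\Omega(r)$ be the volume of $\{x\in\Omega:|x|<r\}$. The basic hypothesis is that, for some $N>0$ and all large $r$,
\begin{equation}\label{vol}
V_\Omega(r)\leq Cr^N .
\end{equation}

If the whole of $M$ has such volume growth, then $p_t(x,x)\geq c_x(t\log t)^{-N/2}$ by a theorem of T.~Coulhon and A.~Grigor'yan \cite{CG}. Motivated by orbit counting for Kleinian groups, A.~Boulanger \cite{Bo1} asked whether \eqref{poly} holds on a manifold of pinched sectional curvature as soon as one end has infinite volume and polynomial growth. Grigor'yan \cite{G21} extended the bound of \cite{CG} to manifolds with a non-parabolic end satisfying \eqref{vol}. For parabolic ends, precise estimates are known when the geometry is very regular; see \cite{GSC1,GSC3} for ends satisfying the Li--Yau estimate and \cite{Bo2} for degenerate hyperbolic $3$-manifolds of positive injectivity radius.

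The most general results on parabolic ends that we know of are due to A.~Grigor'yan and P.~S\"urig \cite{GS}. In \cite[Theorem 2.6]{GS} they obtained \eqref{poly} when $\Omega$ is the exterior of a compact set in a locally Harnack manifold of polynomial growth that satisfies a spherical Harnack inequality with constant $Cr^{N_H}$ and the non-collapsing condition
\begin{equation}\label{nc}
V(y,\rho)\geq v_0(1+|y|)^{-\theta},
\end{equation}
where $\rho$ is the Harnack radius and $\theta\geq0$. Their proof gives the bound $c_x(t\log t)^{-\alpha_0}$ with $\alpha_0\geq N/2+2(N+\theta)+N_H$. They also showed that \eqref{poly} can fail for an end of finite volume. They left open the gap between these two results and, in particular, whether \eqref{poly} can fail for a parabolic end of infinite volume.

Section \ref{seclower} contains the lower bounds. Our main result, \textbf{Theorem \ref{main}}, needs no spherical Harnack inequality, and requires the local Harnack property and \eqref{nc} only along one unbounded connected set, for instance a single ray. Under these assumptions $N+\theta\geq1$, and we prove that, for large $t$,
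\begin{equation}\label{mainbound}
p_t(x,x)\geq c_x
\begin{cases}
\dfrac{\log t}{t\,(t\log t)^{N/2+\theta}}, & N+\theta>1,\\[3mm]
t^{-(N/2+\theta+1)}, & N+\theta=1.
\end{cases}
\end{equation}
For example, an end of bounded geometry and at most quadratic growth forces $p_t(x,x)\geq c_xt^{-2}$. Theorem \ref{thmcap} is a companion result with no local hypotheses, in terms of capacity. As an application of Theorem \ref{main}, Corollary \ref{corneg} answers Boulanger's question affirmatively for pinched negative curvature in all dimensions $n\geq3$.

The proof in \cite{GS} applies the result of \cite{G21} after an $h$-transform, and so needs pointwise upper bounds for a harmonic function. We work instead with the probability $w_t$ of hitting $\partial\Omega$ by time $t$, and we need only a lower bound for its Dirichlet integral. Such a bound can be read off along a single path. Hitting probabilities were used for gluing heat kernels in \cite{GSC2,GSC3}. On graphs, O.~Gurel-Gurevich and A.~Nachmias \cite{GN} bounded the tail of the return time from below by means of effective resistance, and our energy estimate is a relative of their bound. The localization at distance $\sqrt{t\log t}$, followed by the Cauchy--Schwarz inequality, is in the spirit of \cite{CG}.

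In Section \ref{seccrit} we close the gap mentioned above. By \textbf{Theorem \ref{crit}}, a smooth end satisfying \eqref{vol} forces \eqref{poly} on every manifold containing it if and only if
\begin{equation}\label{critintro}
\capa(U)\geq c\min\{1,\lambda_1(U\cap\Omega)\}^{\nu}
\end{equation}
for some $c,\nu>0$ and all bounded open neighbourhoods $U$ of $\partial\Omega$ in $\overline\Omega$. Here $\capa(U)$ is the capacity of $\partial\Omega$ in $U$, and $\lambda_1$ is the first Dirichlet eigenvalue. In Theorem \ref{counter} we construct, for every $N>0$, a surface of bounded curvature on which \eqref{poly} fails although it has a parabolic end with $V_\Omega(r)\simeq r^N$. This solves the problem from \cite{GS}. It also shows that the right-hand side of \eqref{nc} cannot be replaced by any decreasing function that decays faster than all powers. Another example shows that Corollary \ref{corneg} is false for hyperbolic surfaces.

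Section \ref{secupper} is devoted to matching upper bounds. By \textbf{Theorem \ref{sharp}}, for all admissible $N$ and $\theta$ there is a surface of bounded curvature on which \eqref{mainbound} is attained, up to a constant factor, along a sequence $t_k\to\infty$. Hence neither the power of $t$ nor the power of $\log t$ can be improved.

\smallskip
NOTATION. The letters $c,C$ stand for positive constants that may change from line to line; a subscript $x$ allows dependence on the point $x$. The relation $f\simeq g$ means that $cf\leq g\leq Cf$.

\section{Lower bounds via the hitting probability}\label{seclower}

Throughout, $(M,\mu)$ is a complete connected weighted manifold, so that $\mu$ has a smooth positive density with respect to the Riemannian measure, and $\Delta$ is the weighted Laplacian. If $M$ has a boundary, the Neumann condition is imposed on it. We refer to \cite{G09} for standard facts about heat kernels. The function $t\mapsto p_t(x,x)$ is non-increasing. By the local parabolic Harnack inequality, applied in each variable, for any $x\in M$ and any compact $K\subset M$ there is $C$ such that
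\begin{equation}\label{harnack}
p_t(y,z)\leq Cp_{t+2}(x,x),\qquad p_t(x,x)\leq Cp_{t+2}(y,z)\qquad(y,z\in K,\ t\geq1).
\end{equation}

Let $\Omega$ be an end of $M$. We always assume that $M\setminus\Omega$ has non-empty interior. This can be achieved by removing a small closed ball from $\Omega$ and keeping the unbounded component, which preserves the hypotheses of Theorems \ref{thmcap} and \ref{main} and of Corollary \ref{corneg}. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and the norm of $L^2(\Omega,\mu)$, and put
\[
\E(u,v)=\int_\Omega\langle\nabla u,\nabla v\rangle\,d\mu,\qquad \E(u)=\E(u,u).
\]

\begin{defin}
A set $U\subset\overline\Omega$ is \emph{admissible} if it is bounded, relatively open and contains $\partial\Omega$. Its \emph{capacity} $\capa(U)$ is the infimum of $\E(\varphi)$ over all Lipschitz functions $\varphi$ on $\overline\Omega$ that equal $1$ on $\partial\Omega$ and vanish outside $U$. We write $\capa(r)$ for the capacity of $\{x\in\overline\Omega:|x|<r\}$. The end $\Omega$ is \emph{parabolic} if $\capa(r)\to0$ as $r\to\infty$.
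\end{defin}

When $\partial\Omega$ is smooth, this is the usual parabolicity of the manifold with boundary $\overline\Omega$ (see \cite{G99}).

\subsection{The hitting probability}

Let $\F$ be the closure in $W^{1,2}(\Omega)$ of the Lipschitz functions with compact support in $\Omega$. It contains all Lipschitz functions with bounded support that vanish on $\partial\Omega$. Let $\mathcal L\geq0$ be the self-adjoint operator of the form $(\E,\F)$, so that $P^\Omega_t=e^{-t\mathcal L}$ is the Dirichlet heat semigroup in $\Omega$.

Fix $\eta\in C_0^\infty(M)$ with $0\leq\eta\leq1$ and $\eta=1$ near $\partial\Omega$, satisfying the Neumann condition if $M$ has a boundary. Set $g=\Delta\eta$ and regard $\eta$ and $g$ as functions on $\Omega$. By approximation, every $u\in\eta+\F$ satisfies
\begin{equation}\label{inF}
F(u)\in\F\qquad\text{and}\qquad\psi u\in\F
\end{equation}
whenever $F$ is a Lipschitz function on $\R$ with $F(0)=F(1)=0$, and $\psi$ is a bounded Lipschitz function vanishing on $\partial\Omega$. For $t>0$ define
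\[
w_t=\eta-P_t^\Omega\eta+\int_0^tP_s^\Omega g\,ds,\qquad
k_t=\partial_tw_t=\mathcal LP^\Omega_t\eta+P^\Omega_tg,\qquad E(t)=\E(w_t).
\]
Then $w_t\in\eta+\F$, and $w_t\to0$ in $L^2$ as $t\to0$. The value $w_t(y)$ is the probability that Brownian motion started at $y$ hits $\partial\Omega$ by time $t$, but we only use the formula above.

\begin{lemma}\label{lemw}
For all $t,s>0$ and $\phi\in\F$,
\begin{gather}
\E(w_t,\phi)=-(k_t,\phi),\label{weak}\\
0\leq w_t\leq1-P_t^\Omega1,\qquad w_{t+s}-w_t=P_t^\Omega w_s,\qquad k_{t+s}=P_s^\Omega k_t.\label{wprop}
\end{gather}
Moreover, $k_t\geq0$, $w_2>0$ in $\Omega$, and, for any $x\in M$ and $t\geq2$,
\begin{equation}\label{kp}
\|k_t\|^2\leq C_x\,p_t(x,x).
\end{equation}
\end{lemma}

\begin{proof}
We have $\E(\eta,\phi)=-(g,\phi)$ and $\mathcal L\int_0^tP_s^\Omega g\,ds=g-P_t^\Omega g$, which gives \eqref{weak}. The two identities in \eqref{wprop} are immediate from the definition. Let $f\in L^2(\Omega)$ with $0\leq f\leq1$, and put $u_t=w_t+P_t^\Omega f$ and $F(s)=s-\min(1,s_+)$. By \eqref{inF} and \eqref{weak},
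\[
\frac{d}{dt}\|F(u_t)\|^2=2(\partial_tu_t,F(u_t))=-2\E(u_t,F(u_t))\leq0.
\]
Since $F(u_0)=0$, we get $0\leq u_t\leq1$. Taking $f=0$, and then letting $f\uparrow1$, proves the inequalities in \eqref{wprop}. In particular $w_t$ increases with $t$, so $k_t\geq0$.

If $w_1$ were zero, then $\eta\in\F$, and the function $1_\Omega=\eta1_\Omega+(1-\eta)1_\Omega$ would have zero weak gradient on $M$. This is impossible, because $M$ is connected and $M\setminus\Omega$ has interior points. As $\Omega$ is connected, it follows that $w_2\geq P_1^\Omega w_1>0$.

Finally, let $K=\supp\eta$. The operator $\mathcal LP_1^\Omega$ is a contraction, and the kernel of $P_t^\Omega$ is bounded by $p_t$. Hence
\[
\|k_t\|^2\leq\big(\|P^\Omega_{t-1}\eta\|+\|P^\Omega_{t-1}|g|\|\big)^2\leq C\int_K\int_Kp_{2t-2}(y,z)\,d\mu(y)\,d\mu(z).
\]
By \eqref{harnack}, this is at most $C_xp_{2t}(x,x)\leq C_xp_t(x,x)$.
\end{proof}

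Let $\chi$ be a Lipschitz function with bounded support that equals $1$ on $\partial\Omega$. Taking $\phi=\chi-w_t$ in \eqref{weak} and using $(k_t,w_t)\geq0$, we obtain
\begin{equation}\label{flux}
E(t)\leq\E(w_t,\chi)+\|k_t\|\,\|\chi\|.
\end{equation}
The next lemma shows that the first term is negligible for a suitable $\chi$. Its first inequality is a variant of the estimates of Davies--Gaffney and Takeda (cf.\ \cite[Chapter 12]{G09}).

\begin{lemma}\label{key}
Let $t\geq2$ and $R\geq\sqrt{8t}$, and set
\begin{equation}\label{eps}
\varepsilon=8R^{-2}V_\Omega(3R)\exp\Big(-\frac{R^2}{16t}\Big).
\end{equation}
Then, for any $x\in M$,
\begin{gather}
\int_{\{y\in\Omega:\,|y|\geq R\}}w_t^2\,d\mu\leq R^2\varepsilon,\label{tail}\\
E(t)\leq C_x\sqrt{V_\Omega(3R)\,p_t(x,x)}+\varepsilon,\label{Ep}\\
\capa(3R)\leq2E(t)+2\varepsilon.\label{capE}
\end{gather}
\end{lemma}

\begin{proof}
For a bounded Lipschitz function $\psi$ vanishing on $\partial\Omega$, \eqref{inF} and \eqref{weak} give
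\begin{equation}\label{cacc}
(k_s,\psi^2w_s)+\E(\psi w_s)=\int_\Omega w_s^2|\nabla\psi|^2\,d\mu.
\end{equation}
Put $\xi=R/(8t)$, so that $1/\xi\leq R$, and choose $\psi(y)=e^{\xi\min(|y|,R)}-1$. Then $|\nabla\psi|\leq2\xi\psi$ where $|y|\geq1/\xi$, and $|\nabla\psi|\leq e\xi$ elsewhere. By \eqref{cacc}, the function $I(s)=\|\psi w_s\|^2$ satisfies
\[
I'\leq8\xi^2I+2e^2\xi^2V_\Omega(R),\qquad I(0)=0,
\]
whence $I(t)\leq2V_\Omega(R)e^{8\xi^2t}$. Denote the integral in \eqref{tail} by $T^2$. Since $\psi\geq\frac12e^{\xi R}$ where $|y|\geq R$, we get
\begin{equation}\label{T}
T^2\leq8V_\Omega(R)e^{8\xi^2t-2\xi R}=8V_\Omega(R)e^{-R^2/(8t)},
\end{equation}
and \eqref{tail} follows.

Next apply \eqref{cacc} with $\psi=\min\{1,(|y|/R-1)_+\}$. As $k_t\geq0$, the integral of $|\nabla w_t|^2$ over $\{|y|>2R\}$ is at most $T^2/R^2$. Inserting
\begin{equation}\label{chi}
\chi_R(y)=\min\{1,(3-|y|/R)_+\}
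\end{equation}
into \eqref{flux} therefore yields
\[
E(t)\leq\sqrt{V_\Omega(3R)}\,\big(R^{-2}T+\|k_t\|\big).
\]
Together with \eqref{T} and \eqref{kp}, this proves \eqref{Ep}. Lastly, $\chi_Rw_t$ is a limit in $W^{1,2}(\Omega)$ of test functions for $\capa(3R)$, and $\E(\chi_Rw_t)\leq2E(t)+2T^2/R^2$. This gives \eqref{capE}.
\end{proof}

\begin{thm}\label{thmcap}
Let an end $\Omega$ of $M$ satisfy \eqref{vol}, and suppose that, for some $\beta\geq0$ and all large $r$,
\begin{equation}\label{capbeta}
\capa(r)\geq cr^{-\beta}.
\end{equation}
Then, for any $x\in M$ and all large $t$,
\begin{equation}\label{capbound}
p_t(x,x)\geq\frac{c_x}{(t\log t)^{N/2+\beta}}.
\end{equation}
\end{thm}

\begin{proof}
Take $R=A\sqrt{t\log t}$, so that $\varepsilon\leq CR^{N-2}t^{-A^2/16}$. If the constant $A$ is large, then $8\varepsilon\leq\capa(3R)$ for large $t$. Now \eqref{Ep} and \eqref{capE} imply $p_t(x,x)\geq c_x\capa(3R)^2/V_\Omega(3R)$, and \eqref{capbound} follows.
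\end{proof}

The case $\beta=0$ is the estimate of $p_t$ for non-parabolic ends from \cite{G21}.

\subsection{Ends that are locally Harnack along a connected set}

\begin{defin}
Let $\Gamma\subset M$ be a connected set such that $\Gamma\cap\Omega$ is unbounded. We call $\Omega$ \emph{locally Harnack along} $\Gamma$, with radius $\rho>0$, if there is a constant $C_0$ such that, for all $y\in\Gamma\cap\Omega$, $0<r\leq\rho$ and all Lipschitz functions $f$,
\begin{gather}
V(y,r)\leq C_0V(y,r/2),\label{vd}\\
\inf_{\xi\in\R}\int_{B(y,r/2)}(f-\xi)^2\,d\mu\leq C_0r^2\int_{B(y,r)}|\nabla f|^2\,d\mu.\label{pi}
\end{gather}
\end{defin}

\begin{thm}\label{main}
Let $\Omega$ be an end of a complete weighted manifold $(M,\mu)$ such that
\begin{itemize}
\item the volume bound \eqref{vol} holds;
\item $\Omega$ is locally Harnack along a set $\Gamma$, with radius $\rho$;
\item \eqref{nc} holds for all $y\in\Gamma\cap\Omega$, with some $v_0>0$ and $\theta\geq0$.
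\end{itemize}
Then $N+\theta\geq1$, and the estimate \eqref{mainbound} holds for any $x\in M$ and all large $t$.
\end{thm}

\begin{rem}
These hypotheses follow from those of \cite[Theorem 2.6]{GS}, where $\Omega$ is isometric to the exterior of a compact set in a locally Harnack manifold $M_0$ with base point $x_0$, and the volume conditions are imposed in $M_0$. Indeed, a limit of shortest paths from $\partial\Omega$ to distant points of $\Omega$ is a unit speed ray $\gamma$ with $|\gamma(s)|=s$. Take $\Gamma=\gamma((\rho,\infty))$. Balls of radius at most $\rho$ centred on $\Gamma$ are precompact in $\Omega$, so they are also balls of $M_0$. Furthermore, any $y\in\Omega$ with $|y|\geq1$ is joined inside $\Omega$ to the compact set $\{z\in\Omega:|z|=1\}$ by a path of length $|y|-1$. Thus $d_{M_0}(x_0,y)\leq|y|+C$, which transfers both volume conditions from $M_0$ to $\Omega$.
\end{rem}

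We first replace $\Gamma$ by a chain of balls, using discretization by nets as in \cite{K}.

\begin{lemma}\label{chain}
Under the hypotheses of Theorem \ref{main}, put $\delta=\rho/20$. There are points $y_0,y_1,\ldots\in\Gamma\cap\Omega$ with $d(y_j,y_{j+1})<\delta$ and $|y_j|\to\infty$, and a number $Q$, such that the balls $B_j=B(y_j,\delta)$ satisfy
\[
4B_j\subset\Omega,\qquad\sum_j1_{4B_j}\leq Q,\qquad\mu(B_j)\geq c(1+|y_j|)^{-\theta}.
\]
\end{lemma}

\begin{proof}
Take a maximal subset of $\Gamma$ with mutual distances at least $\delta/2$, and join two of its points by an edge if their distance is less than $\delta$. This graph is connected because $\Gamma$ is, and every bounded set contains only finitely many vertices. After deleting the vertices with $|y|\leq4\delta$, finitely many components remain, and each lies either in $\Omega$ or outside $\Omega$. Since $\Gamma\cap\Omega$ is unbounded, some component in $\Omega$ is infinite. By K\"onig's lemma it contains an infinite path of distinct vertices $y_j$.

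The bound for $\mu(B_j)$ follows from \eqref{vd} and \eqref{nc}. If $4B_j$ meets $4B_i$, then
\[
B(y_j,\delta/4)\subset9B_i\subset B(y_j,\rho),
\]
so $V(y_j,\delta/4)\geq c\mu(9B_i)$ by \eqref{vd}. The balls $B(y_j,\delta/4)$ are disjoint, so for each $i$ there are at most $1/c$ such indices $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $r$, the balls $B_j$ with $j\leq r$ lie in $\{|y|<Cr\}$. Hence $V_\Omega(Cr)\geq cr^{1-\theta}$, which shows that $N+\theta\geq1$. Put $\ell=\log t$ if $N+\theta>1$ and $\ell=1$ if $N+\theta=1$, and introduce the two scales
\[
L=\sqrt{t/\ell},\qquad R=A\sqrt{t\ell},
\]
where $A\geq3$ is a constant. In both cases \eqref{mainbound} takes the form
\begin{equation}\label{goal}
p_t(x,x)\geq c_xL^{-2}R^{-N-2\theta}.
\end{equation}
We shall also use a constant $\tau>0$. The constants $\kappa,c_1,c_2$ below do not depend on $\tau$, $A$ or $t$. We choose $\tau$ in terms of $c_2$, then $A$ in terms of $\tau$, and finally take $t$ large.

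Let $a_j$ be the mean value of $w_t$ over $B_j$, and let $2\kappa\in(0,1]$ be the mean value of $w_2$ over $B_0$. Then $a_0\geq2\kappa$. Let $J$ be the first index with $|y_J|\geq2R$. By Lemma \ref{chain},
\[
\mu(B_j)\geq v:=c_1R^{-\theta}\qquad(0\leq j\leq J).
\]
The number $\varepsilon$ from \eqref{eps} satisfies $R\varepsilon/v\leq CR^{N+\theta-1}e^{-A^2\ell/16}$. Given $\tau$, we can therefore choose $A$ so that, for all large $t$,
\begin{equation}\label{small}
\frac{R\varepsilon}{v}\leq\min\Big\{\frac\tau2,\frac{\kappa^2}{2\delta Q}\Big\}.
\end{equation}
The balls $B_j$ with $J-R/(2\delta)\leq j\leq J$ lie in $\{|y|\geq R\}$, and there are at least $R/(2\delta)$ of them. By \eqref{tail}, the sum of $va_j^2$ over these indices is at most $QR^2\varepsilon$. Hence \eqref{small} provides an index $i\leq J$ with $a_i\leq\kappa$.

Set
\[
F(s)=\min(s,1-s),\qquad f=F(w_t),\qquad m=\|f\|^2,\qquad E=E(t).
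\]
We claim that
\begin{equation}\label{agmon}
(m+E)E\geq c_2v^2.
\end{equation}
Let $e_j=\int_{4B_j}|\nabla w_t|^2d\mu$ and $d_j=|a_{j+1}-a_j|$. Since $B_j\cup B_{j+1}\subset2B_j$, the inequality \eqref{pi} gives, for $j<J$,
\[
vd_j^2\leq Ce_j,\qquad\int_{B_j}(w_t-a_j)^2\,d\mu\leq Ce_j .
\]
As $F$ is $1$-Lipschitz, the second bound implies $vF(a_j)^2\leq2\int_{B_j}f^2d\mu+Ce_j$. Summing in $j$, we obtain
\[
v\sum_{j<J}d_j^2\leq CE,\qquad v\sum_{j<J}F(a_j)^2\leq C(m+E).
\]
Consequently,
\[
0<\int_\kappa^{2\kappa}F(s)\,ds\leq\sum_{j<i}\Big|\int_{a_j}^{a_{j+1}}F(s)\,ds\Big|\leq\sum_{j<J}\big(F(a_j)+d_j\big)d_j\leq\frac Cv\sqrt{(m+E)E},
\]
which proves \eqref{agmon}. Now fix $\tau$ by the condition $16\tau^2/c_2=N+\theta-1$ if $N+\theta>1$, and put $\tau=1$ otherwise.

\textbf{Case 1}. Suppose that $E\geq\tau v/L$. Since $L\leq R$, \eqref{small} gives $E\geq2\varepsilon$. By \eqref{Ep} and \eqref{vol},
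\[
p_t(x,x)\geq\frac{c_xE^2}{V_\Omega(3R)}\geq c_xv^2L^{-2}R^{-N},
\]
which is \eqref{goal}.

\textbf{Case 2}. Suppose that $E<\tau v/L$. Since $L\to\infty$ as $t\to\infty$, \eqref{agmon} implies, for large $t$,
\[
m\geq\frac{c_2vL}{2\tau}\qquad\text{and}\qquad\frac{tE}{m}\leq\frac{2\tau^2\ell}{c_2}.
\]
By \eqref{inF} we have $f\in\F$, and $\E(f)\leq E$. Jensen's inequality for the spectral measure of $f$ yields
\[
\|P_t^\Omega f\|^2\geq m\exp\big(-2t\E(f)/m\big)\geq cvL\,e^{-4\tau^2\ell/c_2}.
\]
On the other hand, $0\leq f\leq w_t$, so that by \eqref{wprop}
\[
0\leq P_t^\Omega f\leq w_{2t}-w_t=\int_t^{2t}k_s\,ds,
\]
and hence $\|P_t^\Omega f\|\leq t\|k_t\|$. In view of \eqref{kp}, we arrive at
\[
p_t(x,x)\geq c_xt^{-2}LR^{-\theta}e^{-4\tau^2\ell/c_2}.
\]
The ratio of this bound to the right-hand side of \eqref{goal} is a constant multiple of
\[
t^{(N+\theta-1)/2}\,\ell^{(N+\theta-3)/2}\,e^{-4\tau^2\ell/c_2}.
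\]
If $N+\theta=1$, this is a positive constant. If $N+\theta>1$, the last factor equals $t^{-(N+\theta-1)/4}$ and the ratio tends to infinity. Thus \eqref{goal} holds in this case too.
\end{proof}

\subsection{Manifolds of negative curvature}

The freedom in the choice of $\Gamma$ lets us bypass the collapsed parts of a manifold. No assumption on the injectivity radius is made in the next statement.

\begin{cor}\label{corneg}
Let $M$ be a complete Riemannian manifold without boundary, of dimension $n\geq3$, whose sectional curvature lies between two negative constants. If $M$ has an end $\Omega$ of infinite volume satisfying \eqref{vol}, then $N\geq1$ and \eqref{mainbound} holds with $\theta=0$.
\end{cor}

\begin{proof}
We use the thick-thin decomposition (see \cite[\S10]{BGS} and \cite[\S3.5]{Bow}). For small $\rho>0$, the closures $T$ of the components of $\{\inj<\rho\}$ form a locally finite family of disjoint sets, each of one of two types:
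\begin{itemize}
\item a tube, that is, a closed $(n-1)$-disc bundle over a circle, with $\partial T$ the associated sphere bundle;
\item a cusp, homeomorphic to $\partial T\times[0,\infty)$, where $\partial T$ is connected. A cusp has finite volume if $\partial T$ is compact.
\end{itemize}
Since $n\geq3$, every $\partial T$ is connected. It follows that $\Gamma=\{\inj\geq\rho\}$ is connected. Indeed, a partition of $\Gamma$ into two closed sets extends to such a partition of $M$, by adding each $T$ to the set that contains $\partial T$.

Let us show that $\Gamma\cap\Omega$ is unbounded. If not, choose a compact set $K$ containing $\Gamma\cap\Omega$ and $\partial\Omega$. A set $T$ that meets $\Omega$ either meets $\partial\Omega$ or has $\partial T\subset\Gamma\cap\Omega$. In both cases it meets $K$, so there are finitely many such $T$. If $\partial T$ is compact, then $T$ has finite volume. Otherwise $T$ is a cusp, and $T\cap K\subset K'\times[0,s]$ for some $s$ and some compact $K'\subsetneq\partial T$. The set $T\setminus(K'\times[0,s])$ is connected, avoids $\partial\Omega$, and contains points of $\Gamma\setminus K$, which lie outside $\Omega$. Hence it is disjoint from $\Omega$, and $T\cap\Omega$ is precompact. Altogether $\mu(\Omega)<\infty$, a contradiction.

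The inequalities \eqref{vd} and \eqref{pi} follow from the Bishop--Gromov theorem and from \cite{Bu1}. Balls of radius $\rho$ centred on $\Gamma$ have at least Euclidean volume. Thus Theorem \ref{main} applies with $\theta=0$.
\end{proof}

\begin{rem}
Let $M=\mathbb H^3/G$ be an orientable hyperbolic $3$-manifold with such an end. Corollary \ref{corneg} verifies the hypothesis of \cite[Theorem 1.1]{Bo1}. Hence the number of points of a $G$-orbit within distance $r$ of one of its points is asymptotic to $p_{r/2}(x,x)$ times the volume of a ball of radius $r$ in $\mathbb H^3$, where $x\in M$ is the image of the orbit.
\end{rem}

\section{A criterion for polynomial lower bounds}\label{seccrit}

\subsection{Capacity versus first eigenvalue}

We call an end $\Omega$ \emph{smooth} if $\partial\Omega$ is a smooth closed hypersurface in the interior of $M$ and $\Omega$ lies on one side of it. For an admissible set $U$ put
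\[
\lambda(U)=\min\{1,\lambda_1(U\cap\Omega)\}.
\]
The quantities $V_\Omega(r)$, $\capa(U)$ and $\lambda(U)$ depend only on the weighted manifold $\overline\Omega$.

\begin{defin}
We say that $M$ is \emph{absorbing outside} $\Omega$ if, for all $f\in C_0^\infty(M)$,
\begin{equation}\label{abs}
\int_{M\setminus\Omega}f^2\,d\mu\leq C\int_M|\nabla f|^2\,d\mu .
\end{equation}
\end{defin}

By the Poincar\'e inequality in precompact domains, the domain of integration on the left may be enlarged by any compact set, at the cost of a larger $C$.

Every smooth end sits in a manifold that is absorbing outside it. To see this, attach $(-\infty,0]\times\partial\Omega$ to $\overline\Omega$, and extend the metric and the measure so that, for $r\leq-1$, the metric is a warped product and $d\mu=S(r)\,dr\,d\mu'$, where $\mu'$ is a measure on $\partial\Omega$ and $-S'\geq cS$. This can be done without a weight if $\Omega$ is unweighted and $\dim\Omega\geq2$. Integration by parts along the lines gives
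\[
c\int_{-\infty}^{-1}f^2S\,dr\leq-\int_{-\infty}^{-1}f^2S'\,dr\leq2\int_{-\infty}^{-1}|f\,\partial_rf|\,S\,dr .
\]
The Cauchy--Schwarz inequality and the Poincar\'e inequality on a compact part now yield \eqref{abs}.

\begin{lemma}\label{lemupper}
Let $M$ be absorbing outside a smooth end $\Omega$. Then, for all $x\in M$, $t\geq1$ and admissible $U$,
\begin{equation}\label{upper}
p_t(x,x)^2\leq C_x\Big(e^{-c\lambda(U)t}+\frac{\capa(U)}{\lambda(U)}\Big),
\end{equation}
with constants independent of $U$ and $t$.
\end{lemma}

\begin{proof}
Fix a non-zero $f\in C_0^\infty(M\setminus\overline\Omega)$ with $0\leq f\leq1$, and let $u_t=e^{t\Delta}f$, so that $0\leq u_t\leq1$. Let $\varphi$ be a test function for $\capa(U)$ with values in $[0,1]$, extended by $1$ to $M\setminus\Omega$. Put $I(t)=\int_M\varphi^2u_t^2\,d\mu$ and $\lambda=\lambda(U)$.

The restriction of $(1-\eta)\varphi u_t$ to $\Omega$ vanishes near $\partial\Omega$ and outside $U$. Therefore
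\[
\lambda\int_\Omega(1-\eta)^2\varphi^2u_t^2\,d\mu\leq2\int_M|\nabla(\varphi u_t)|^2\,d\mu+C\int_{\supp\eta}\varphi^2u_t^2\,d\mu .
\]
Combining this with \eqref{abs} on $(M\setminus\Omega)\cup\supp\eta$, which applies to $\varphi u_t$ by approximation, we get $c\lambda I(t)\leq\int_M|\nabla(\varphi u_t)|^2d\mu$. Hence
\[
I'(t)=-2\int_M|\nabla(\varphi u_t)|^2\,d\mu+2\int_Mu_t^2|\nabla\varphi|^2\,d\mu\leq-2c\lambda I(t)+2\E(\varphi),
\]
so that $I(t)\leq Ce^{-2c\lambda t}+C\E(\varphi)/\lambda$. Since $\varphi=1$ on $\supp f$, \eqref{harnack} gives
\[
p_t(x,x)\leq C_x\int_Mfu_{t+2}\,d\mu\leq C_x\sqrt{I(t+2)}.
\]
It remains to take the infimum over $\varphi$.
\end{proof}

\begin{thm}\label{crit}
For a smooth end $\Omega$ satisfying \eqref{vol}, the following are equivalent.
\begin{enumerate}
\item[(a)] There are $c,\nu>0$ such that $\capa(U)\geq c\lambda(U)^\nu$ for all admissible $U$.
\item[(b)] The estimate \eqref{poly} holds at every point of every complete weighted manifold having $\Omega$ as a smooth end.
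\item[(c)] The estimate \eqref{poly} holds at some point of some such manifold that is absorbing outside $\Omega$.
\end{enumerate}
Under \textup{(a)}, we have $p_t(x,x)\geq c_xt^{-2\nu}(t\log t)^{-N/2}$ for large $t$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Let $t\geq2$. By parabolic regularity, $w_t$ is smooth in $\overline\Omega$ and equals $1$ on $\partial\Omega$. Thus, for any $R>0$, the set
\[
U=\{y\in\overline\Omega:w_t(y)>\tfrac12,\ |y|<3R\}
\]
is admissible. By \eqref{wprop}, the Dirichlet heat semigroup of $U\cap\Omega$ satisfies $P_t^{U\cap\Omega}1\leq P_t^\Omega1\leq\frac12$ in $U\cap\Omega$. Its kernel is symmetric, so its norm in $L^2$ is at most $\frac12$. This gives $\lambda(U)\geq t^{-1}\log2$.

With $\chi_R$ as in \eqref{chi}, the function $\chi_R(2w_t-1)_+$ is a test function for $\capa(U)$. By (a),
\[
ct^{-\nu}\leq\capa(U)\leq8E(t)+8R^{-2}\|w_t\|^2.
\]
Letting $R\to\infty$, we obtain $E(t)\geq ct^{-\nu}$. Now apply \eqref{Ep} with $R=A\sqrt{t\log t}$, where $A$ is so large that $\varepsilon=o(t^{-\nu})$. This proves the last assertion of the theorem, and hence (b).

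(b)$\Rightarrow$(c) follows from the construction above.

(c)$\Rightarrow$(a). Let $\lambda=\lambda(U)$ and take $t=t_0\lambda^{-2}$ in \eqref{upper}, where $t_0\geq1$. Then $t\geq t_0$ and $\lambda t\geq\sqrt t$. For large $t_0$, \eqref{poly} and \eqref{upper} give
\[
ct^{-2\alpha}\leq e^{-c\sqrt t}+\capa(U)/\lambda .
\]
If $t_0$ is large enough, independently of $U$, the exponential term is at most half of the left-hand side. Hence $\capa(U)\geq c\lambda^{4\alpha+1}$.
\end{proof}

\subsection{Parabolic ends of infinite volume}\label{secmodels}

Most of our examples are surfaces of the following kind. Given $\sigma\in\R$ and a Lipschitz function $q$ on $[0,\infty)$ with $q(0)=0$, put
\begin{equation}\label{S0}
S_0(r)=\begin{cases}e^{-r},&r\leq0,\\(1+r)^{-\sigma}e^{q(r)},&r\geq0.\end{cases}
\end{equation}
Let $\log S$ be the convolution of $\log S_0$ with an even mollifier supported in $[-1,1]$. Then $S\simeq S_0$, the first two derivatives of $\log S$ are bounded, and $S(r)=e^{-r}$ for $r\leq-1$. Consider
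\begin{equation}\label{model}
M=\R\times(\R/\mathbb Z),\qquad ds^2=dr^2+S(r)^2d\vartheta^2,\qquad\Omega=\{r>0\},
\end{equation}
with the Riemannian measure. This surface is complete, has bounded curvature $-S''/S$, and is absorbing outside $\Omega$. In particular, \eqref{vd} and \eqref{pi} hold at all points with $\rho=1$. For $y=(r,\vartheta)\in\Omega$ we have $|y|=r$ and
\begin{equation}\label{modelform}
V_\Omega(r)=\int_0^rS(s)\,ds,\qquad\frac1{\capa(r)}=\int_0^r\frac{ds}{S(s)},\qquad V(y,1)\geq c\min\{1,S(r)\}.
\end{equation}
Products with flat tori turn all these examples into examples of any dimension $n\geq2$.

\begin{thm}\label{counter}
Let $N>0$, and let $\omega:[0,\infty)\to(0,1]$ be a non-increasing function such that $r^\theta\omega(r)\to0$ as $r\to\infty$, for every $\theta$. There is a complete surface of bounded curvature with a parabolic end $\Omega$ such that
\[
V_\Omega(r)\simeq r^N\quad(r\geq1),\qquad V(y,1)\geq c\,\omega(|y|)\quad(y\in\Omega),
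\]
and \eqref{poly} fails at every point. For $\omega(r)=e^{-r}$, there are $\gamma>0$ and $t_k\to\infty$ such that $p_{t_k}(x,x)\leq C_x\exp(-ct_k^\gamma)$.
\end{thm}

\begin{proof}
Starting from $r_1=2$, define
\[
D_k=\tfrac12\min\Big\{r_k,\log\frac1{\omega(r_k/2)}\Big\},\qquad r_{k+1}=\max\{100r_k,e^{D_k}\}.
\]
The sequence $D_k$ is non-decreasing and $D_k/\log r_k\to\infty$. Take the surface \eqref{model} with
\[
\sigma=1-N,\qquad q(r)=-\sum_k\big(D_k-|r-r_k|\big)_+ .
\]
The $k$-th term is supported in $[r_k/2,3r_k/2]$, and any interval $[r/10,r]$ meets at most one of these sets. Since $q\leq0$, it follows that $V_\Omega(r)\simeq r^N$. Also $e^{q}\geq\sqrt\omega$ and $(1+r)^{-\sigma}\geq c\sqrt{\omega(r)}$, so that $S\geq c\,\omega$.

Let $U_k=\{0\leq r<r_k\}$, $k\geq2$. By \eqref{modelform},
\[
\capa(U_k)\leq CS(r_k)\leq Cr_k^{|\sigma|}e^{-D_k}.
\]
This tends to zero, so $\Omega$ is parabolic. For $0\leq s\leq r\leq r_k$ we have $q(r)-q(s)\leq D_{k-1}\leq\log r_k$, whence $S(r)/S(s)\leq Cr_k^{|\sigma|+1}$. If $f(0)=0$, the Cauchy--Schwarz inequality gives
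\[
\int_0^{r_k}f^2S\,dr\leq\Big(\int_0^{r_k}\!\!\int_0^r\frac{S(r)}{S(s)}\,ds\,dr\Big)\int_0^{r_k}(f')^2S\,dr .
\]
Applying this on each line $\vartheta=\mathrm{const}$, we obtain $\lambda(U_k)\geq cr_k^{-|\sigma|-3}$. For $t_k=r_k^{|\sigma|+4}$, Lemma \ref{lemupper} yields
\[
p_{t_k}(x,x)^2\leq C_x\big(e^{-cr_k}+r_k^{2|\sigma|+3}e^{-D_k}\big)\leq C_xe^{-cD_k}.
\]
Since $D_k/\log t_k\to\infty$, \eqref{poly} fails. If $\omega(r)=e^{-r}$, then $D_k=r_k/4$, which gives the last claim.
\end{proof}

\begin{example}
We show that Corollary \ref{corneg} fails for $n=2$; see \cite{Bu2} for the facts on hyperbolic surfaces used here. Put $l_0=1$ and $l_j=e^{-j!}$ for $j\geq1$. Form $X_j$ from two hyperbolic pairs of pants with cuff lengths $(l_{j-1},1,1)$ and $(1,1,l_j)$, by gluing the last two cuffs of the first to the first two cuffs of the second. Denote the boundary geodesics of $X_j$ by $\gamma_{j-1}$ and $\gamma_j$. Glue $X_1,X_2,\ldots$ into a chain $\overline\Omega$, and attach a hyperbolic funnel along $\gamma_0$.

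Each $X_j$ has area $4\pi$, and by the collar lemma the cuffs have disjoint collars of width at least $1$ on each side. So the resulting surface $M$ is complete, $\mu(\Omega)=\infty$, and $V_\Omega(r)\leq4\pi(r+1)$. Because of the funnel, $M$ is absorbing outside $\Omega$. Let $U_j=(X_1\cup\dots\cup X_j)\setminus\gamma_j$. A cutoff in the collar of $\gamma_j$ gives $\capa(U_j)\leq2l_j$.

Let $G$ be a connected domain with smooth boundary that is precompact in $U_j\cap\Omega$, and let $|\partial G|$ be the length of its boundary. If $|\partial G|\geq l_{j-1}$, then $|\partial G|/\mu(G)\geq l_{j-1}/(4\pi j)$. Suppose that $|\partial G|<l_{j-1}$. A simple closed geodesic either is a cuff or crosses a collar, so $\gamma_j$ is the only one in $\overline{U_j}$ that is shorter than $l_{j-1}$. Hence each component of $\partial G$ bounds a disc, or bounds an annulus together with $\gamma_j$. The domain $G$ lies in one of these regions, since otherwise they would cover $\overline{U_j}$ together with $G$, although none of these sets meets $\gamma_0$. Thus $G$ lifts to the hyperbolic cylinder with core $\gamma_j$. There, in Fermi coordinates, the vector field $\tanh r\,\partial_r$ has divergence $1$ and norm at most $1$, so $\mu(G)\leq|\partial G|$.

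Cheeger's inequality now gives $\lambda(U_j)\geq(l_{j-1}/(8\pi j))^2$. Condition (a) of Theorem \ref{crit} is therefore violated, and \eqref{poly} fails on $M$.
\end{example}

In the finite volume example of \cite[Theorem 4.3]{GS}, the heat kernel is superpolynomially small at all large times. For parabolic ends of infinite volume this cannot happen, so the restriction to a sequence of times in Theorem \ref{counter} is unavoidable.

\begin{prop}\label{propinf}
If $M$ has a parabolic end $\Omega$ of infinite volume, then, for every $x\in M$,
\[
\int_1^\infty t\,p_t(x,x)\,dt=\infty .
\]
In particular, $\limsup_{t\to\infty}t^\alpha p_t(x,x)=\infty$ for every $\alpha>2$.
\end{prop}

\begin{proof}
Suppose that the integral converges. By \eqref{wprop} and \eqref{kp}, we then have $\|k_t\|\to0$ and
\[
\|w_t-w_2\|^2=\int_2^t\!\!\int_2^t\|k_{(s+s')/2}\|^2\,ds\,ds'\leq4\int_2^\infty s\|k_s\|^2\,ds<\infty.
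\]
Thus $w_t$ increases to a positive function $w\in L^2(\Omega)$. For any test function $\chi$ of $\capa(r)$, \eqref{flux} implies $E(t)\leq\E(\chi)+2\|k_t\|\,\|\chi\|$. By parabolicity, $E(t)\to0$. Hence $w$ is constant, which contradicts $\mu(\Omega)=\infty$.
\end{proof}

The divergence of this integral is closely related to biparabolicity, for which see \cite{GPS}.

\section{Upper bounds on models with two ends}\label{secupper}

\subsection{An estimate via the $h$-transform}

Let $M$ be a surface of the form \eqref{model}. As in \cite{GSC1} and \cite[Section 4]{GS}, we pass to the measure $d\wt\mu=h^2d\mu$, where $h$ is a positive harmonic function. Put
\[
h(r)=\int_{-\infty}^r\frac{ds}{S(s)},\qquad\wt S=h^2S,\qquad\wt V(r)=\int_{-\infty}^r\wt S(s)\,ds.
\]
The heat semigroup $\wt P_t$ of $(M,\wt\mu)$ has the kernel $p_t(y,z)/(h(y)h(z))$. Since $\wt V(0)<\infty$, we may define
\[
u_t=\wt P_t1_{\{r\leq0\}},\qquad I(t)=\int_Mu_t^2\,d\wt\mu .
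\]
The following lemma is a version of Nash's argument.

\begin{lemma}\label{nash}
We have $p_t(x,x)\leq C_xI(t/2)$ for $t\geq1$. If $b,\Lambda>0$ are such that $\wt V\leq\Lambda\wt S$ on $(-\infty,b]$, then, for all $s,t\geq0$,
\begin{equation}\label{nashineq}
I(s+t)\leq e^{-t/(2\Lambda^2)}I(s)+\frac{2\wt V(0)^2}{\wt V(b)}.
\end{equation}
\end{lemma}

\begin{proof}
The function $I$ is non-increasing, and $I(t/2+1)$ is the integral of $p_{t+2}(y,z)h(y)h(z)$ over $\{r\leq0\}\times\{r\leq0\}$ with respect to $\mu\times\mu$. So the first claim follows from \eqref{harnack}.

The function $u_t$ depends only on $r$, and $u_t(r)=\mathbb P_r(X_t\leq0)$, where $dX=\sqrt2\,dW+(\log\wt S)'(X)\,dt$ and $W$ is a standard Brownian motion. The drift $S'/S+2/(hS)$ is smooth and bounded, because
\[
h(r)S(r)\geq\int_{r-1}^r\frac{S(r)}{S(s)}\,ds\geq c.
\]
Solutions driven by the same $W$ preserve the order of their starting points, so $u_t$ is non-increasing in $r$. Since $\int u_t\,d\wt\mu\leq\wt V(0)$, we conclude that $u_t(b)\leq\wt V(0)/\wt V(b)$.

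The function $f=(u_t-u_t(b))_+$ is bounded and vanishes for $r\geq b$. Integration by parts gives
\[
\int_{-\infty}^bf^2\wt S\,dr=-2\int_{-\infty}^bff'\,\wt V\,dr\leq2\Lambda\int_{-\infty}^b|ff'|\,\wt S\,dr,
\]
whence $\int f^2d\wt\mu\leq4\Lambda^2\int|\nabla u_t|^2d\wt\mu=-2\Lambda^2I'(t)$. As $u_t^2\leq f^2+2u_t(b)u_t$, we obtain
\[
I\leq-2\Lambda^2I'+2\wt V(0)^2/\wt V(b),
\]
and \eqref{nashineq} follows by integration.
\end{proof}

\subsection{Sharpness of the lower bounds}

The construction below inserts long stretches of slow exponential change at widely separated scales. This device is familiar from examples on the speed of symmetric Markov chains (cf.\ \cite{BP}). Here each stretch first narrows the surface as far as the hypotheses permit, and then widens it as far as \eqref{vol} permits.

\begin{thm}\label{sharp}
Let $N>0$. In each of the following cases there is a complete surface $M$ of bounded curvature with a parabolic end $\Omega$ that satisfies \eqref{vol} and has the stated properties for every $x\in M$.
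\begin{enumerate}
\item[(a)] Given $\theta\geq0$ with $N+\theta=1$: condition \eqref{nc} holds in all of $\Omega$ with $\rho=1$, and
\[
p_t(x,x)\leq C_xt^{-(N/2+\theta+1)}\qquad(t\geq1).
\]
\item[(b)] Given $\theta\geq0$ with $N+\theta>1$: condition \eqref{nc} holds in all of $\Omega$ with $\rho=1$, and, along a sequence $t=t_k\to\infty$,
\[
p_t(x,x)\leq C_x\frac{\log t}{t\,(t\log t)^{N/2+\theta}} .
\]
\item[(c)] Given $\beta>0$ with $N+\beta>2$: condition \eqref{capbeta} holds, and, along a sequence $t=t_k\to\infty$,
\[
p_t(x,x)\leq C_x(t\log t)^{-N/2-\beta}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use the surfaces \eqref{model}. Replacing $S$ by $S_0$ changes $h$, $\wt S$, $\wt V$ and the quantities in \eqref{modelform} only by bounded factors, so we compute them with $S_0$.

In case (a) take $\sigma=\theta\in[0,1)$ and $q=0$. Then \eqref{vol}, \eqref{nc} and parabolicity follow from \eqref{modelform}. For $r\geq1$ we have $\wt S\simeq r^{2+\theta}$ and $\wt V\simeq r^{3+\theta}$, so Lemma \ref{nash} applies with $\Lambda=Cb$ for any $b\geq1$. Taking for $b$ a small fixed multiple of $\sqrt t$, we get, for large $t$,
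\[
I(2t)\leq\tfrac18I(t)+Ct^{-(3+\theta)/2}.
\]
Since $2^{(3+\theta)/2}\leq4$, iteration shows that $t^{(3+\theta)/2}I(t)$ is bounded. This proves (a), because $(3+\theta)/2=N/2+\theta+1$.

We treat (b) and (c) together, in four steps.

\textbf{Step 1}. \emph{Construction.} In case (b) put $\sigma=(1-N)_+$, so that $\sigma\leq\theta$. In case (c) choose $\sigma\in(-1,1)$ with $1-N<\sigma<\beta-1$. In both cases $|\sigma|<1$ and $N+\sigma\geq1$. For a large number $L$, put $R=L\log L$ and define $H$ and $D$ by
\[
e^H=\frac{R^{N+\sigma}}{L},\qquad
e^D=\begin{cases}R^{\theta-\sigma}&\text{in case (b)},\\R^{\beta-\sigma}/L&\text{in case (c)}.\end{cases}
\]
Set
\[
a=L+LD,\qquad b=a+L(D+H),\qquad z=b+LH.
\]
On the \emph{block} $[L,z]$ let $q$ be the piecewise linear function with nodes
\[
q(L)=0,\qquad q(a)=-D,\qquad q(b)=H,\qquad q(z)=0.
\]
Its slopes are $\pm1/L$. We use one block for each term of a sequence $L_k$, and put $q=0$ outside the blocks. We require $L_{k+1}\geq2\max(z_k,R_k)$; a further largeness condition on $L_{k+1}$ in terms of the earlier blocks appears in Step 3. The index $k$ is omitted below, and constants do not depend on $k$ unless indicated.

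We have $H\to\infty$ and $H=O(\log L)$ as $L\to\infty$. Moreover, either $D\simeq\log L$ and $a\simeq R$, or we are in case (b) with $\theta=\sigma=0$. In the latter situation $D=0$, $N>1$ and $H\simeq\log L$. Thus, in all cases,
\begin{equation}\label{values}
b\simeq R,\qquad S_0(b)\simeq\frac{R^N}{L},\qquad
S_0(a)\simeq\begin{cases}R^{-\theta}&\text{in case (b)},\\LR^{-\beta}&\text{in case (c)}.\end{cases}
\end{equation}
On each of $[L,a]$, $[a,b]$ and $[b,z]$, the derivative $(\log S_0)'$ has the sign of $q'$, and
\begin{equation}\label{slope}
\frac{1-|\sigma|}{L}\leq|(\log S_0)'|\leq\frac2L .
\end{equation}
Hence the integral of $S_0$, or of $1/S_0$, over any subinterval of a block is at most $CL$ times the maximum of the integrand on that subinterval.

\textbf{Step 2}. \emph{The geometric hypotheses.} On $[a,b]$ we have $LS_0(r)\leq Cr^N$. Indeed, this holds at $a$ because $q(a)\leq0$, $L\leq a$ and $1-\sigma\leq N$. It holds at $b$ by \eqref{values}, and it holds in between because $q(r)-(N+\sigma)\log r$ is convex. Therefore the part of a block where $q>0$ contributes at most $C\min(r,R)^N$ to $V_\Omega(r)$. The set where $q\leq0$ contributes at most $Cr^{1-\sigma}\leq Cr^N$ for $r\geq1$. Summing over the blocks with $L_k\leq r$ proves \eqref{vol}.

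In case (b), the function $q(r)+(\theta-\sigma)\log r$ is concave on $[L,a]$ and is at least $-C$ at both endpoints. On $[a,z]$ it is not smaller than at $a$. Thus $S_0(r)\geq c(1+r)^{-\theta}$ for all $r\geq0$, and \eqref{nc} follows from \eqref{modelform}.

In case (c), we have $L/S_0(r)\leq Cr^\beta$ on $[L,a]$. This holds at $L$ because $1+\sigma<\beta$, at $a$ by \eqref{values}, and in between by convexity of $-q(r)-(\beta-\sigma)\log r$. So the part of a block where $q<0$ contributes at most $C\min(r,R)^\beta$ to $\int_0^rds/S_0$, while the set where $q\geq0$ contributes at most $Cr^{1+\sigma}$. Summation gives \eqref{capbeta}.

In both cases $\int_{L/2}^Lds/S_0\simeq L^{1+\sigma}\to\infty$, so $\Omega$ is parabolic.

\textbf{Step 3}. We claim that, if $L$ is large enough in terms of the earlier blocks, then
\begin{equation}\label{hardy}
\wt V\leq CL\wt S\quad\text{on }(-\infty,b],\qquad\text{and}\qquad h(a)\simeq\frac{L}{S_0(a)}.
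\end{equation}
Let $r_0$ be the right endpoint of the previous block, or $r_0=1$ for the first block. Let $C_*$ denote constants that depend on $S_0|_{(-\infty,r_0]}$ but not on $L$. The ratio $\wt V/\wt S$ equals $1$ for $r\leq0$, so it is at most $C_*$ on $(-\infty,r_0]$. On $[r_0,L]$ we have $S_0=(1+r)^{-\sigma}$ and $h\geq(1+r)^{1+\sigma}/C_*$. Hence $\wt S\geq1/C_*$ there, and
\[
\wt V(r)\leq\wt V(r_0)+h(r)^2\,\frac{(1+r)^{1-\sigma}}{1-\sigma}\leq(C_*+CL)\,\wt S(r).
\]
Also, $h(L)$ differs from $(1+L)^{1+\sigma}/(1+\sigma)$ by at most $C_*$. Taking $L$ large, we obtain $\wt V\leq CL\wt S$ on $(-\infty,L]$ and $h(L)\simeq L/S_0(L)$.

On $[L,a]$, \eqref{slope} says that $(L/S_0)'\simeq h'$. Therefore $h\simeq L/S_0$ and $\wt S\simeq L^2/S_0$ on this interval. Since $1/S_0$ increases there, we get
\[
\wt V(r)\leq CL\wt S(L)+CL^3/S_0(r)\leq CL\wt S(r).
\]
On $[a,b]$ we have $(\log\wt S)'\geq(\log S_0)'\geq c/L$, so that $\wt V(r)\leq\wt V(a)+CL\wt S(r)\leq CL\wt S(r)$. This proves \eqref{hardy}.

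\textbf{Step 4}. \emph{The heat kernel.} By \eqref{values}, \eqref{slope} and \eqref{hardy},
\[
\wt V(b)\geq h(a)^2\int_{b-L}^bS_0\,dr\geq\frac{cL^2R^N}{S_0(a)^2}\simeq
\begin{cases}L^2R^{N+2\theta}&\text{in case (b)},\\R^{N+2\beta}&\text{in case (c)}.\end{cases}
\]
Lemma \ref{nash} with $s=0$ and $\Lambda=CL$ gives
\[
p_t(x,x)\leq C_x\big(e^{-ct/L^2}+\wt V(b)^{-1}\big).
\]
Take $t=AL^2\log L$, so that the exponential term equals $L^{-cA}$. For a large constant $A$ we obtain $p_t(x,x)\leq C_xL^{-2}R^{-N-2\theta}$ in case (b), and $p_t(x,x)\leq C_xR^{-N-2\beta}$ in case (c). Since $L^2\simeq t/\log t$ and $R^2\simeq t\log t$, these are the required estimates.
\end{proof}

\begin{rem}
The same proof works on the flat cylinder $\R\times(\R/\mathbb Z)$ with the weighted measure $S(r)\,dr\,d\vartheta$. This manifold is locally Harnack, and its circles $\{r=\mathrm{const}\}$ have bounded diameter, so a spherical Harnack inequality holds with a constant independent of $r$. Hence \eqref{mainbound} cannot be improved even under the full hypotheses of \cite[Theorem 2.6]{GS}.
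\end{rem}

\end{document}
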